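\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\bf\arabic{paraga}.}\ }
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\medskip}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\B{\mathbb B}
\def\U{\mathcal U}
\def\m{\mathfrak m}
\def\eps{\varepsilon}

\title{\textbf{A characterisation of the persistence of locally maximal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a closed submanifold of positive dimension, invariant and locally maximal for a $C^r$-diffeomorphism, $r\geq1$. We prove that $N$ persists under $C^r$-perturbations if and only if it is $r$-normally dominated. No normal contraction or expansion is assumed, even in a topological sense, and the perturbed submanifold is not required to be unique. This answers a question of Berger and Bounemoura in the locally maximal case. Without local maximality, we show that an $r$-normally dominated submanifold persists exactly when finitely many specified periodic points do.
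\end{abstract}

\section{Introduction}

\paraga Let $f$ be a diffeomorphism of a manifold $M$, and $N$ a closed invariant submanifold. Informally, $N$ is \emph{persistent} if every diffeomorphism near $f$ has an invariant submanifold near $N$. The classical sufficient condition is normal hyperbolicity (\cite{Fen71}, \cite{HPS77}). It has two parts: the normal directions are contracted or expanded, and this behaviour dominates the tangent one.

Berger and Bounemoura (\cite{BB13}) showed that the first part can be replaced by a topological condition on a box around $N$, the second being expressed by cone fields on the box. Every $C^1$-perturbation then has an invariant $C^1$-submanifold in the box, and this submanifold is close to $N$ if the box and the cones can be chosen arbitrarily thin. They asked under which assumptions a closed $C^r$-submanifold persists under $C^r$-perturbations, and observed that index theory deals with isolated fixed points.

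\paraga Several results bear on this question. Capi\'nski and Zgliczy\'nski (\cite{CZ11}, \cite{CZ15}) construct invariant manifolds, and obtain their higher regularity, from covering relations together with cone and rate conditions. Without domination, an invariant set carrying the cohomology of $N$ survives: this is due to Floer (\cite{Flo90}), and we refer to \cite{CK20} and \cite{SC26} for non-perturbative results. All these works assume some form of normal contraction and expansion.

In the other direction, Ma\~n\'e (\cite{Man78}) proved that $N$ is normally hyperbolic if, for \emph{every} $C^1$-perturbation, the maximal invariant set in a fixed neighbourhood is a submanifold $C^1$-close to $N$. Locally non-unique manifolds of differential equations were studied by Osipenko (\cite{Osi85}, \cite{Osi96}) through a transversality condition on stable and unstable subspaces, and necessary conditions in higher regularity were given by Bronshtein (\cite{Bro86}, see also \cite{BK94}). We have not been able to consult these last four texts. To our knowledge, their necessary conditions concern stronger notions of persistence, such as Lipschitz dependence on the perturbation.

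\paraga Our purpose is to answer the question, for every finite $r\geq1$, when $N$ has positive dimension and is an isolated invariant set of $f$. Nothing is assumed on the maximal invariant sets of the perturbations, or on the rate at which their invariant submanifolds approach $N$. The answer is that \emph{persistence is equivalent to domination alone}. In contrast with the case of a fixed point, there is no index condition.

The reason is that domination already forces normal hyperbolicity, except at finitely many periodic orbits. A local surgery shows that $N$ persists if and only if these orbits do, which replaces the topological hypothesis of \cite{BB13} by a necessary and sufficient one. When $N$ is isolated, these orbits turn out to have index $\pm1$. For the converse, the difficulty is that the position of the perturbed submanifold is unknown. We use rapidly oscillating perturbations, which act on it wherever it lies.

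Section~\ref{s2} contains the result on dominated submanifolds, and section~\ref{s3} the characterisation, followed by examples. All proofs are in section~\ref{s4}.

\section{Normally dominated submanifolds}\label{s2}

\paraga Throughout, $r\geq1$ is an integer, $M$ is a smooth Riemannian manifold and $f\in\mathrm{Diff}^r(M)$, this space having the compact-open $C^r$-topology. The $C^r$-submanifold $N=f(N)$ is closed (compact, connected, without boundary), of dimension $n\geq1$ and codimension $d\geq1$. We write $A^k_x=T_xf^k|T_xN$, and $\m(L)=\|L^{-1}\|^{-1}$ for a linear isomorphism $L$.

\begin{definition}
The submanifold $N$ is $C^r$-persistent if, for every $C^r$-neighbourhood of the inclusion $N\hookrightarrow M$, every $g$ sufficiently $C^r$-close to $f$ leaves invariant the image $N_g$ of an embedding in this neighbourhood. A periodic point $p$ of period $\tau$ is $C^r$-persistent if, for every neighbourhood of $p$ in $M$ and every $g$ sufficiently $C^r$-close to $f$, the map $g^\tau$ has a fixed point in this neighbourhood.
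\end{definition}

\begin{definition}
The submanifold $N$ is $r$-normally dominated if there are a continuous $Tf$-invariant splitting $TM_{|N}=E^s\oplus TN\oplus E^u$ and constants $C>0$, $0<\lambda<1$ such that, for $x\in N$, $k\geq0$ and $1\leq j\leq r$,
\begin{equation}\label{dom}
\|T_xf^k|E^s\|\leq C\lambda^k\,\m(A^k_x)^j,\qquad \|A^k_x\|^j\leq C\lambda^k\,\m(T_xf^k|E^u).
\end{equation}
It is $r$-normally hyperbolic if \eqref{dom} also holds for $j=0$.
\end{definition}

One of $E^s,E^u$ may be zero, and the corresponding inequality is then void.

\paraga Suppose that $N$ is $r$-normally dominated. A point $p\in N$ of period $\tau$ is \emph{exceptional} if $T_pf^\tau|E^s$ or $T_pf^{-\tau}|E^u$ has an eigenvalue of modulus at least one. By \eqref{dom}, $p$ is a source in the first case and a sink in the second. Here and below, \emph{sources} and \emph{sinks} are the hyperbolic repelling and attracting periodic points of the restriction $f|N$.

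\begin{theorem}\label{thmdom}
An $r$-normally dominated submanifold has finitely many exceptional points. It is $r$-normally hyperbolic if and only if it has none, and it is $C^r$-persistent if and only if all of them are $C^r$-persistent.
\end{theorem}

The cone condition of \cite{BB13} implies $1$-normal domination. So the theorem decides, in particular, which topologically normally hyperbolic submanifolds have a continuation $C^1$-close to them. Invariant submanifolds which are only required to lie in a fixed box are not considered here.

\section{Locally maximal submanifolds}\label{s3}

\paraga We say that $N$ is \emph{locally maximal} if $N=\bigcap_{k\in\Z}f^k(U)$ for some compact neighbourhood $U$ of $N$. This is a property of $f$ alone. Our main result is the following.

\begin{theorem}\label{main}
Let $r\geq1$, and let $N$ be a closed $C^r$-submanifold of positive dimension, invariant and locally maximal for a $C^r$-diffeomorphism. Then $N$ is $C^r$-persistent if and only if it is $r$-normally dominated.
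\end{theorem}

If local maximality is also imposed on the perturbations, the exceptional points disappear, and we obtain Ma\~n\'e's theorem in every finite regularity.

\begin{corollary}\label{cor}
Assume that $N$ is $C^r$-persistent, and that one can take $N_g=\bigcap_{k\in\Z}g^k(U)$ for a fixed neighbourhood $U$ of $N$. Then $N$ is $r$-normally hyperbolic.
\end{corollary}

\paraga Here are some examples, defined near $N=\T\times\{0\}\subset\T\times\R$, where $\T=\R/2\pi\Z$. As in \cite{BB13}, let $b(\theta)=\theta-\frac12\sin\theta$. Put
\[ f(\theta,y)=(b(\theta),c(\theta)y+\varphi(y)),\qquad 0<c<\min(b',(b')^r),\quad\varphi(y)=O(y^2). \]
Then $N$ is $r$-normally dominated with $E^u=0$, and only $(\pi,0)$ can be exceptional.
\begin{itemize}
\item If $c(\pi)>1$ and $\varphi=0$, this point is hyperbolic, so $N$ is $C^r$-persistent. No compact neighbourhood of $N$ is mapped into itself, so the theorem of \cite{BB13} does not apply.
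\item If $c\leq c(\pi)=1$ and $\varphi(y)=-y^3$, then $N$ is locally maximal and $C^r$-persistent, but not normally hyperbolic.
\item If $c(\pi)=1$ and $\varphi(y)=y^2$, the exceptional point can be removed, so $N$ is not persistent.
\end{itemize}

Next let $f(\theta,y)=(\theta,y+\varphi(y))$. For $\varphi(y)=e^{-1/y^2}\sin(1/y)$, the circle $N$ is not dominated, but it is persistent because $r$-normally hyperbolic circles accumulate on it. Thus neither implication of Theorem~\ref{main} holds without local maximality. For $\varphi(y)=-ye^{-1/y^2}$, it is not persistent by Theorem~\ref{main}. Hence no condition on the jet of $f$ along $N$ can characterise persistence in general. This suggests the following.

\begin{question}
Is every $C^r$-persistent submanifold a $C^r$-limit of $f$-invariant submanifolds which are tame, in the sense of Definition~\ref{tame} below?
\end{question}

\section{Proof of Theorem~\ref{thmdom} and Theorem~\ref{main}}\label{s4}

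After a $C^r$-conjugacy, we may assume that $N$ is smooth. Let $\nu=TM_{|N}/TN$, identified with $TN^\perp$, and let $B_x^k:\nu_x\to\nu_{f^k(x)}$ be induced by $Tf^k$. If $K$ is compact and $f(K)\subseteq K$, we put $K_\infty=\bigcap_{k\geq0}f^k(K)$. The constants $C>0$ and $\lambda\in(0,1)$ may change from one statement to another.

\paraga We shall use the following classical facts.

\begin{itemize}
\item[(F1)] An $r$-normally hyperbolic submanifold is $C^r$-persistent, and $N_g$ is the maximal invariant set of $g$ in a fixed neighbourhood (\cite{HPS77}).

\item[(F2)] Let $K\subseteq M$ be compact with $f(K)\subseteq K$. Suppose that $TM$ has over $K_\infty$ a dominated splitting whose weaker bundle $E$ is uniformly contracted. Then $E$ extends to a continuous invariant bundle over $K$. There are $C^1$-discs $W^{ss}(x)$, tangent to $E_x$ at $x$ and $C^1$-continuous in $x\in K$, such that $\mathrm{dist}(f^kz,f^kx)\leq C\lambda^k\mathrm{dist}(z,x)$ for $z\in W^{ss}(x)$, $k\geq0$ (\cite{HPS77}, \S5; the construction only involves forward orbits). The discs obtained for $f^{-1}$ are denoted by $W^{uu}(x)$.

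\item[(F3)] At a fixed point with no eigenvalue of modulus $\kappa>1$, the points whose backward orbit stays nearby and converges faster than $\kappa^{-k}$ form a $C^r$-manifold, tangent to the part of the spectrum of modulus $>\kappa$. It depends $C^r$-continuously on the map and its fixed point. There is also a locally invariant $C^1$ centre-stable manifold, tangent to the part of modulus $\leq1$ (\cite{HPS77}, \S5).

\item[(F4)] A continuous invariant subbundle which dominates the quotient cocycle has a continuous invariant complement. A dominated splitting along an orbit passes to its limit set, and every compact invariant set has a finest dominated splitting (see \cite{BDV05}, Appendix~B, on domination).

\item[(F5)] If a subadditive sequence of continuous functions on a compact invariant set has negative growth rate for all ergodic measures, then it tends to $-\infty$ uniformly at a linear rate (\cite{Sch98}). An ergodic measure of $f|N$ whose exponents along $N$ are all positive is carried by the orbit of a source (a backward iterate contracts into itself a small ball around a typical point).
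\end{itemize}

We say that $\nu$ \emph{splits} over a compact invariant set $\Lambda\subseteq N$ if there is a continuous invariant splitting $\nu_{|\Lambda}=\nu^s\oplus\nu^u$ for which $B^k$ satisfies \eqref{dom} with $j=r$. For an ergodic measure on $\Lambda$, let $\chi^s$ be its largest exponent on $\nu^s$, and $\chi$ its smallest exponent on $TN$. The next lemma also applies to $f^{-1}$ and $\nu^u$.

\begin{lemma}\label{sources}
Assume that $\nu$ splits over $\Lambda$.

(i) Only finitely many ergodic measures on $\Lambda$ have $\chi^s\geq0$, and each is carried by the orbit of a source. If there is none, $\nu^s$ is uniformly contracted.

(ii) If $\chi^s\leq0$ for all ergodic measures, then $\nu^s$ lifts to a continuous invariant bundle $E^s\subset TM_{|\Lambda}$ which satisfies the first inequality of \eqref{dom} for $1\leq j\leq r$, and which is dominated by the preimage of $\nu^u$.
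\end{lemma}

\begin{proof}
We have $\chi^s\leq\log\lambda+r\chi$. So $\chi^s\geq0$ implies $\chi>0$, and (F5) gives (i) except for finiteness. Fix $k$ with $C\lambda^k\leq e^{-r}$. The measures with $\chi^s\geq0$ satisfy $\int\log\m(A^k)\geq1$. If infinitely many of them converged to a measure $\mu$, then $\mu$ would satisfy this inequality too, and its support would contain a source. This is impossible, since a source is isolated among the periodic points of $f|N$.

If $\chi^s\leq0$ and $\chi^s<r\chi$, then $\chi^s<j\chi$ for $1\leq j\leq r$. Moreover $\chi^s$ is smaller than all exponents on $\nu^u$. So (ii) follows from (F5) and (F4).
\end{proof}

\paraga\begin{proof}[Proof of Theorem~\ref{thmdom}]
The first two assertions follow from Lemma~\ref{sources}(i). If $N$ is persistent, then $g|N_g$ is conjugate to a $C^1$-small perturbation of $f|N$, so all sources and sinks persist. It remains to construct $N_g$, assuming that $g$ has a periodic point $p_g$ of the same period near each exceptional point $p$.

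\step{Step 1: surgery on $f$.}

Choose one point $p$ on each exceptional orbit. We describe the construction for a source, of period $\tau$. For a sink, one uses the strong stable manifold, tangent to $E^s_p\oplus T_pN$, and an expansion in place of the contraction below.

By (F3), $f^\tau$ has a strong unstable manifold $W$ tangent to $T_pN\oplus E^u_p$, and $W$ contains a neighbourhood of $p$ in $N$. For $x\in N$ near $p$,
\begin{equation}\label{tangent}
T_xW=T_xN\oplus E^u_x.
\end{equation}
Indeed, the backward iterates of both planes converge to $T_pW$, near which forward iteration contracts the fibres of the Grassmannian bundle.

Take $C^r$-coordinates $(w,v)$ centred at $p$ with $W=\{w=0\}$, and small open balls $V\subset V'$ around $p$. We require that \eqref{tangent} holds on $N\cap V'\subset W$, that the backward $f^\tau$-orbits of points of $N\cap\overline V$ stay in $V'$ and converge to $p$, and that the sets $f^j(\overline{V'})$, for all $p$ and $0\leq j<\tau$, are pairwise disjoint. Let $\Phi$ be the time-$t$ map of the vector field $-\beta(w,v)\,w\,\partial_w$, where $\beta\geq0$ is a bump function supported in $V$ with $\beta(p)=1$.

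Along $N$, the map $\Phi$ is the identity, $T\Phi$ is the identity on $TN\oplus E^u$, and $T\Phi$ acts on the quotient by a scalar in $(0,1]$, equal to $e^{-t}$ at $p$. By (F4), $N$ is $r$-normally dominated for $\Phi\circ f$. For large $t$ the point $p$ is no longer exceptional, and no new exceptional point appears. We treat the exceptional orbits one after the other, and now write $\Phi$ for the product of these maps, which have disjoint supports. Then $N$ is $r$-normally hyperbolic for $\tilde f=\Phi\circ f$.

\step{Step 2: surgery on $g$.}

As $(g,p_g)\to(f,p)$, the strong unstable manifold $W_g$ of $p_g$ is a graph $w=\gamma_g(v)$, with $\gamma_g\to0$ in $C^r$. In each chart, conjugate $\Phi$ by $(w,v)\mapsto(w+\gamma_g(v),v)$. This gives a diffeomorphism $\Phi_g$, supported in the balls $V$, equal to the identity on each $W_g\cap V'$, and converging to $\Phi$ in $C^r$. By (F1), $\tilde g=\Phi_g\circ g$ has an invariant submanifold $\tilde N$ which is $C^r$-close to $N$. It contains $p_g$, whose orbit is the same for $g$ and $\tilde g$.

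We claim that $\tilde N\cap V\subset W_g$. The maps $\tilde g^\tau$ and $g^\tau$ agree on $W_g$ as long as the orbit remains in $V'$. The point $p_g$ is hyperbolic for $\tilde g$, with unstable dimension $\dim W_g$, so $W_g$ is its unstable manifold near $p_g$. Let $z\in\tilde N\cap V$. Since $\tilde g|\tilde N$ is $C^1$-close to $f|N$, the backward $\tilde g^\tau$-orbit of $z$ stays in $V'$ and converges to $p_g$. So it eventually lies in $W_g$, and iterating forward gives $z\in W_g$. For a sink, the same argument applies to forward orbits.

Thus $\Phi_g$ is the identity on $\tilde N$, and $g(\tilde N)=\Phi_g^{-1}(\tilde N)=\tilde N$.
\end{proof}

\paraga The link between persistence and domination will be a linear condition. For $x\in N$, $\xi\in T^*_xN\setminus\{0\}$, $\ell\in\nu_x^*$ and $k\in\Z$, put
\[ \xi_k=\xi\circ(A_x^k)^{-1},\qquad\ell_k=\ell\circ(B_x^k)^{-1},\qquad a_k=\frac{|\ell_k|}{|\xi_k|^r}. \]
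We also regard $\ell$ as a linear form on $T_xM$ vanishing on $T_xN$.

\begin{definition}\label{tame}
A compact invariant set $\Lambda\subseteq N$ is tame if $(a_k)_{k\in\Z}$ is unbounded for all $x\in\Lambda$ and all non-zero $\xi,\ell$.
\end{definition}

If $\nu$ splits over $\Lambda$, then $\Lambda$ is tame: $a_k$ grows exponentially in the future if $\ell|\nu^s\neq0$, and in the past if $\ell|\nu^u\neq0$. Tameness is a dual form of a transversality condition like Osipenko's. The following lemma adapts the theory of cocycles without bounded orbits (\cite{SS74}, \cite{Sel75}, \cite{Man77}).

\begin{lemma}\label{linear}
(i) Let $K\subseteq N$ be compact, with $f(K)\subseteq K$ and $K_\infty$ tame. For $x\in K$, the space $S_x^+$ of those $\ell$ for which $(a_k)_{k\geq0}$ is bounded does not depend on $\xi$. The union of these spaces is closed, and
\begin{equation}\label{decay}
|\ell_k|\leq C\lambda^k\|A^k_x\|^{-r}|\ell|,\qquad\ell\in S^+_x,\ k\geq0.
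\end{equation}

(ii) Let $N$ be tame, and define $S^-$ using $f^{-1}$, so that $S_x^+\cap S_x^-=0$. Suppose that $\dim S^+=\sigma$ on a compact set $D$, and let $K$ be the closure of $\bigcup_{k\geq0}f^k(D)$. Then $\dim S^+=\sigma$ and $\dim S^-=d-\sigma$ on $K_\infty$. Over any compact invariant set where these two equalities hold, $\nu$ splits, and $\nu^s,\nu^u$ are the annihilators of $S^+,S^-$.
\end{lemma}

\begin{proof}
(i) By compactness, there is $k_0$ such that $\max_{|j|\leq k_0}a_j>2a_0$ for all non-zero $\xi,\ell$ over a neighbourhood of $K_\infty$. This neighbourhood contains $f^k(K)$ for large $k$. Starting from a time $k\in[i,j]$, we can therefore double $a$ by jumps of length at most $k_0$, until we come within a bounded distance of $i$ or $j$. Since $a_{k+1}/a_k$ is bounded above and below, we get, for $x\in K$,
\begin{equation}\label{convex}
a_k\leq C(\lambda^{k-i}a_i+\lambda^{j-k}a_j),\qquad0\leq i\leq k\leq j.
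\end{equation}
So either $a_k\to\infty$, or $a_k\leq C\lambda^ka_0$ for all $k\geq0$. The second alternative is a closed condition on $(x,\xi,\ell)$. Suppose it holds for $(\xi,\ell)$ but not for $(\xi',\ell)$. Then $|\xi'_k|/|\xi_k|\to0$, so it holds for $(\xi'+t\xi,\ell)$ for all $t\neq0$. Letting $t\to0$ gives a contradiction. Finally, \eqref{decay} follows by minimising $|\xi_k|/|\xi|$.

(ii) The unit pairs $(\xi,\ell)$ over $D$ with $\ell\perp S^+$ form a compact set. So there is $k_1$ such that each of them has $a_k>2C$ for some $0\leq k\leq k_1$. By \eqref{convex}, $a_j\geq1=a_0$ for $j\geq k_1$, and then $a_k\leq2Ca_j$ for $0\leq k\leq j$. Thus, as $j\to\infty$, the images of $(S^+)^\perp$ at time $j$ accumulate on subspaces of $S^-$. This gives $\dim S^-\geq d-\sigma$ on $K_\infty$, while $\dim S^+\geq\sigma$ by closedness. Both are equalities because $S^+\cap S^-=0$. Where they hold, $S^\pm$ are continuous and complementary, and the required inequalities are dual to \eqref{decay} and its analogue for $S^-$.
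\end{proof}

\paraga We first draw the consequences of tameness.

\begin{proposition}\label{suff}
If $N$ is tame and locally maximal, then it is $r$-normally dominated. At a point $p\in N$ of period $\tau$, the maps $T_pf^\tau|E^s$ and $T_pf^{-\tau}|E^u$ have spectral radius at most one. If $p$ is exceptional, it is an isolated fixed point of $f^\tau$ of index $\pm1$.
\end{proposition}

\begin{proof}
Let $U$ be an isolating neighbourhood of $N$. For every $x\in N$, let $\nu^s_x,\nu^u_x$ be the annihilators of $S^+_x,S^-_x$. Then $\nu_x^s+\nu_x^u=\nu_x$.

\step{Step 1: an intersection property.}

Let $D\subset N$ be a compact set without periodic points on which $\dim S^+$ is constant, and let $K$ be the closure of its forward orbit. The orbit of a source has arbitrarily small backward invariant neighbourhoods, so $K$ contains no source. By Lemmas~\ref{linear} and~\ref{sources}, (F2) applies and gives a bundle $E^s$ and discs $W^{ss}(x)$ over $K$. For $x\in D$, the space $E_x^s$ projects isomorphically onto $\nu^s_x$. Indeed, it has the right dimension, and it meets $TN$ trivially since this holds near $K_\infty$. Also, for $w\in E^s_x$ and $\ell\in S^+_x$, we have $|\ell(w)|\leq|\ell_k|\,|Tf^kw|\to0$, by \eqref{decay} and by \eqref{dom} over $K_\infty$.

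Suppose that $D$ is a neighbourhood of $x$ in $N$. Let $Y$ be a $C^1$-submanifold through $x$ whose points near $x$ have their backward orbit in $U$, and let $\bar Y$ be the projection of $T_xY$ to $\nu_x$. We claim that
\begin{equation}\label{inter}
\bar Y+\nu^s_x=\nu_x\quad\Longrightarrow\quad\bar Y\cap\nu^s_x=0.
\end{equation}
Otherwise, there is $v_0=e_0+w_0\in T_xY$ with $e_0\in T_xN$ and $0\neq w_0\in E^s_x$. Choose a complement $Y_1\subseteq T_xY$ of $T_xN\oplus E^s_x$ in $T_xM$. In a chart centred at $x$ in which $N$ is linear, parametrise $Y$ by $\iota(v)=v+o(|v|)$, $v\in T_xY$. Parametrise $W^{ss}(e)$ by $\phi_e(w)=e+w+o(|w|)$, $w\in E^s_x$, as $(e,w)\to0$. As $t\to0$, the continuous maps
\[ (v,e,w)\in Y_1\times T_xN\times E_x^s\longmapsto t^{-1}\big(\iota(tv_0+tv)-\phi_{te}(tw)\big) \]
converge locally uniformly to the affine isomorphism $v_0+v-e-w$. By Brouwer's theorem, they vanish at points tending to $(0,e_0,w_0)$. The corresponding point $\phi_{te}(tw)\in Y$ has its whole orbit in $U$, and it is not in $N$ since $w_0\neq0$. This contradiction proves \eqref{inter}.

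\step{Step 2: domination.}

Let $\sigma$ be the minimum of $\dim S^+$. The set $O=\{\dim S^+=\sigma\}$ is open, and $O'=\{\dim S^-\geq d-\sigma\}\subseteq O$ is closed. By Lemma~\ref{linear}(ii), $O'$ is non-empty and contains the periodic points of $O$. If $O'\neq N$, connectedness gives $x\in O\setminus O'$, and then $\nu^s_x\cap\nu^u_x\neq0$. Step~1, for $f^{-1}$ and $D=\{x\}$, gives a disc $Y=W^{uu}(x)$ with $\bar Y=\nu^u_x$. This contradicts \eqref{inter}. Hence $O'=N$, and $\nu$ splits over $N$.

Let $p$ be a source of period $\tau$, and suppose that $B^\tau_p|\nu^s$ has an eigenvalue of modulus $>1$. Let $Y$ be the unstable manifold of $p$ associated with all the eigenvalues of modulus $>1$. It contains a neighbourhood of $p$ in $N$, and $T_pY/T_pN$ strictly contains $\nu_p^u$. This contradicts \eqref{inter} at any point $x\neq p$ of $N$ close to $p$.

By Lemma~\ref{sources}(i), it follows that $\chi^s\leq0$ for all ergodic measures, and the same holds for $f^{-1}$. Lemma~\ref{sources}(ii) now gives the first two assertions.

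\step{Step 3: the index.}

Let $p$ be an exceptional source; sinks are treated with $f^{-1}$. Put $F=f^\tau$. Let $W$ be a centre-stable manifold of $p$, which by Step~2 is tangent to $E^s_p$, and let $V$ be a small closed ball around $p$ in $W$. Since $V\cap N=\{p\}$, the only full $F$-orbit in $V$ is $p$.

Suppose that the backward orbit $z_k=F^{-k}(z)$ of some $z\neq p$ stays in $V$. Then $z_k\to p$. The convergence is not exponential, because $T_pF|E^s$ has spectral radius one. Apply (F2) to $F^{-1}$ and $\{z_k\}\cup\{p\}$. The discs $W^{uu}(z_k)$ converge to $W^{uu}(p)$, which is tangent to $T_pN\oplus E^u_p$ and contains a neighbourhood of $p$ in $N$. Fix $x\in N\setminus\{p\}$ close to $p$. The disc $W^{ss}(x)$ of Step~1 is transverse to $W^{uu}(p)$ at $x$, so for large $k$ it meets $W^{uu}(z_k)$ at a point $x'$ close to $x$. The whole orbit of $x'$ lies in $U$, hence $x'\in N$. So the backward orbit of $x'$ converges exponentially to $p$, and therefore so does that of $z_k$, a contradiction.

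It follows that $p$ is Lyapunov stable for $F|W$. Otherwise, orbits starting arbitrarily near $p$ would leave a fixed smaller ball, and their last points before leaving would accumulate on a point $z$ as above. As $p$ is the only full orbit in $V$, it is asymptotically stable. Its index for $F|W$ is therefore $1$ (\cite{KZ84}, \S39).

Take coordinates $(w,v)\in E^s_p\times(T_pN\oplus E^u_p)$ with $W=\{v=0\}$. The second component of $F$ is $Lv+o(|v|)$, with $L$ expanding. The linear homotopy from $F$ to $(F|W)\times L$ thus has no fixed point near $p$ other than $p$. So the index is the sign of $\det(I-L)$.
\end{proof}

\paraga We now come to the necessary condition.

\begin{proposition}\label{nec}
If $N$ is $C^r$-persistent and locally maximal, then it is tame.
\end{proposition}

\begin{proof}
There are six steps. The first three prove the result for $r\geq2$. The others deal with $r=1$, where the equation satisfied by the top derivative of $N_g$ is not linear.

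Around each $x\in N$, choose coordinates $(u,y)\in T_xN\times\nu_x$, tangent to the identity at $x$, with $N=\{y=0\}$, and with size and derivatives controlled uniformly in $x$. Fix a small $\eps>0$. There is an open neighbourhood $\U$ of $f$ such that each $g\in\U$ has an invariant submanifold $N_g\subset U$ which is, in each chart, a graph $y=h(u)$ with $\|h\|_{C^r}\leq\eps$. A limit of orbits contained in $U$ is an orbit contained in $U$, so local maximality gives:
\begin{equation}\label{C0}
h\to0\text{ uniformly when $g\in\U$ tends to $f$ in the $C^0$-topology.}
\end{equation}

\step{Step 1: room for the perturbations.}

\emph{Let $x\in N$, $m\geq1$ and $\rho>0$. There are $f'$, arbitrarily $C^r$-close to $f$, and an open subset $Z$ of the ball $\B(x,\rho)$, such that $\overline Z,f'(\overline Z),\dots,f'^m(\overline Z)$ are disjoint and $N_g$ meets $Z$ for all $g\in\U$ sufficiently $C^0$-close to $f'$.}

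\smallskip

If $x$ is not periodic, take $f'=f$ and a small ball $Z$, and use \eqref{C0}. If $x$ has period $\tau$, we use a version of the topological towers of Bonatti and Crovisier (\cite{BC04}). We may assume that $\rho$ is small, so that only the iterates which are multiples of $\tau$ matter. Put $q=\dim M$ and $J=4^dq(2m+1)$. Choose a box $\{|u|\leq\sigma,\ y\in[-\sigma,\sigma]^d\}$ whose images under $f^{\tau j}$, $|j|\leq2J$, lie in $\B(x,\rho)$. Take $f'$ so close to $f$ that this remains true for $F=f'^\tau$, and that $|h|<\sigma$ for all $g\in\U$ which are $C^0$-close to $f'$. By the Kupka--Smale theorem, we may assume that $f'$ has only countably many periodic orbits in $U$.

Let $D=\{(P(y),y)\mid y\in[-\sigma,\sigma]^d\}$, where $P$ is a small polynomial map of degree at most $q$. By Brouwer's theorem applied to $h\circ P$, the disc $D$ meets $N_g$. For almost every $P$, it contains no point of $F$-period at most $4J$, and no orbit segment $(F^jz)_{|j|\leq2J}$ with $z\in D$ meets it more than $q$ times. Indeed, $q+1$ visits would occur at points with distinct $y$-coordinates. By polynomial interpolation, for given visiting times, such pairs $(z,P)$ lie in a $C^1$-submanifold of codimension $n(q+1)>\dim M$. Its projection to the space of polynomials has measure zero.

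Divide $D$ into equal closed cubes $D_1,D_2,\dots$, each disjoint from its first $2J$ images under $F$. For $i=1,2,\dots$ in turn, we divide $D_i$ into smaller equal cubes $Q$ and choose times $j(Q)\in\{0,2m+1,2(2m+1),\dots,J\}$, as follows. Let $Z_{i-1}$ be the union of the sets $F^{j(Q)}(Q)$ already chosen. A point of $D$ lies in at most $4^d$ cubes $Q$. So for $z\in D_i$, there are at most $4^dq$ times $t\in[-m,J+m]$ with $F^tz\in Z_{i-1}$. One of the $4^dq+1$ disjoint windows $[j-m,j+m]$ contains no such time, and this remains true near $z$. For a fine enough subdivision, we can thus arrange that $F^{j(Q)+k}(Q)\cap Z_{i-1}=\emptyset$ for $|k|\leq m$.

For $Q,Q'\subseteq D_i$ and $1\leq k\leq m$, we have $0<|j(Q)+k-j(Q')|\leq2J$. So the final union is disjoint from its first $m$ images under $F$. Let $Z$ be a small open neighbourhood of it. As $N_g$ is invariant and meets some $Q$, it meets $Z$ when $g$ is $C^0$-close to $f'$.

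\step{Step 2: rescaling.}

For $x\in N$, write $x_k=f^k(x)$ and $T_k=T_{x_{k-1}}f$, and let $A_k,B_k$ be the maps induced by $T_k$ on $TN$ and $\nu$. A map on a vector space is called periodic if it is invariant under a cocompact lattice. We show that there is $\delta>0$, independent of $x$ and $m$, with the following properties.

\begin{itemize}
\item[(a)] Let $r=1$, and let $\psi_k:T_{x_k}M\to T_{x_k}M$, $1\leq k\leq m$, be smooth and periodic with $\|D\psi_k\|\leq\delta$. Then there are vectors $\theta_k$ and graphs $\Sigma_0,\dots,\Sigma_m$ of $\eps$-Lipschitz maps $T_{x_k}N\to\nu_{x_k}$ such that $\Psi_k(\Sigma_{k-1})=\Sigma_k$, where
\[ \Psi_k(X)=T_kX+\psi_k(T_kX+\theta_k)-\psi_k(\theta_k). \]
\item[(b)] Let $r\geq2$, and let $\psi_k:T_{x_k}N\to\nu_{x_k}$, $1\leq k\leq m$, be smooth and periodic with $\|D^r\psi_k\|\leq\delta$. Then there are vectors $\theta_k$ and maps $H_k:T_{x_k}N\to\nu_{x_k}$, $0\leq k\leq m$, with $\eps$-Lipschitz derivative of order $r-1$, such that
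\begin{equation}\label{cohom}
H_k(A_kX)-B_kH_{k-1}(X)=\psi_k(A_kX+\theta_k)
\end{equation}
modulo polynomials of degree less than $r$.
\end{itemize}

In case (b), we regard $\psi_k$ as the map $(u,y)\mapsto(0,\psi_k(u))$. Step~1 gives sequences $f_i\to f$ and $Z_i\subset\B(x,1/i)$. For each $i$, take cut-off functions $\beta_1,\dots,\beta_m$ with values in $[0,1]$ and disjoint supports, with $\beta_k=1$ near $f_i^k(\overline{Z_i})$. Let $g_i$ be $f_i$ followed by the maps
\[ z\longmapsto z+\eta^r\beta_k(z)\psi_k(z/\eta), \]
written in the charts at $x_k$. As $\eta\to0$, the added terms tend to zero in $C^{r-1}$, and their derivatives of order $r$ are bounded by $\delta+o(1)$. The supports being disjoint, there is $\delta\in(0,1/2)$, depending only on $\U$, such that $g_i\in\U$ for $i$ large and $\eta$ small.

Take $\eta=\eta_i\to0$ so small that $N_{g_i}$ contains a point $z_0\in Z_i$, and that $\beta_k=1$ on the ball of radius $i\eta$ around $z_k=g_i^k(z_0)$. Then $z_k\to x_k$. Passing to a subsequence, $f_i(z_{k-1})/\eta$ (or its $u$-component, in case (b)) converges to some $\theta_k$ modulo the periods of $\psi_k$.

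In case (a), the graphs $\eta^{-1}(N_{g_i}-z_k)$ converge along a subsequence to graphs $\Sigma_k$, and the maps $X\mapsto\eta^{-1}(g_i(z_{k-1}+\eta X)-z_k)$ converge to $\Psi_k$. So $\Psi_k(\Sigma_{k-1})\subseteq\Sigma_k$. As $\Psi_k$ is a bi-Lipschitz homeomorphism, equality follows from invariance of domain.

In case (b), let $h_k$ describe $N_{g_i}$ in the chart at $x_k$, and write $z_k=(u_k,h_k(u_k))$. By \eqref{C0} and interpolation, $h_k\to0$ in $C^{r-1}$, and in particular in $C^1$. Write $f_i(u,h_{k-1}(u))=(\alpha(u),b(u))$. The map $\alpha$ is bounded in $C^r$, and $\alpha(u_{k-1})=u_k$. On balls of radius $O(\eta)$ around $u_{k-1}$, we have $D\alpha\to A_k$, and invariance reads
\[ h_k(\alpha(u))-B_kh_{k-1}(u)-\eta^r\psi_k(\alpha(u)/\eta)=b(u)-B_kh_{k-1}(u). \]
The derivative of order $r$ of the right-hand side tends to zero on these balls. Indeed, in the chain rule for $D^rb$, the coefficient of $D^rh_{k-1}$ tends to $B_k$. The term involving no derivative of $h_{k-1}$ tends to zero because $f$ preserves $\{y=0\}$. Every other term has a factor $D^jh_{k-1}$ with $1\leq j<r$.

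So the derivative of order $r$ of the left-hand side tends to zero. This remains true if we subtract from each $h_k$ its Taylor polynomial $p_k$ of degree $r-1$ at $u_k$, because $p_k\to0$. By the Arzel\`a--Ascoli theorem, the maps $X\mapsto\eta^{-r}(h_k-p_k)(u_k+\eta X)$ converge along a subsequence to maps $H_k$ with the required regularity. Substituting $u=u_{k-1}+\eta X$ and dividing by $\eta^r$, we find in the limit that the difference of the two sides of \eqref{cohom} has zero derivative of order $r$. This proves (b).

\step{Step 3: oscillations.}

\emph{A compact invariant set $\Lambda\subseteq N$ is tame if $r\geq2$, or if $r=1$ and $TN$ has a continuous invariant complement $G$ over $\Lambda$.}

\smallskip

Let $x\in\Lambda$, let $\xi,\ell$ be non-zero, and let $t_1,\dots,t_m\in[1/2,1]$ be rationally independent. We use
\[ \psi_k(X)=v_k\cos(t_k\xi_k(X)),\qquad v_k\in\nu_{x_k},\quad|v_k|=c|\xi_k|^{-r},\quad\ell_k(v_k)=ca_k, \]
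where $c>0$ is a small constant, independent of $x,\xi,\ell,m$. If $r=1$, we identify $\nu$ with $G$ and extend $\xi_k$ by zero on $G$. For $\eps$ small, the sets $\Sigma_k$ are then graphs of $1$-Lipschitz maps $H_k:T_{x_k}N\to G_{x_k}$. As $T_k$ is block diagonal, \eqref{cohom} holds in this case too.

Evaluate \eqref{cohom} at $A_x^{k-1}X$, apply $\ell_k$ and sum over $k$. For some phases $\vartheta_k$, and modulo polynomials of degree less than $r$,
\[ \ell_mH_m(A^m_xX)-\ell_0H_0(X)=c\sum_{k=1}^ma_k\cos(t_k\xi(X)+\vartheta_k). \]
Choose $e,e'\in T_xN$ with $\xi(e)=\xi(e')=\pi$, $|e|=\pi/|\xi_0|$ and $|A^m_xe'|=\pi/|\xi_m|$. Apply $\Delta_e^r\Delta_{e'}^r$, where $\Delta_e\phi=\phi(\cdot+e)-\phi$. The polynomial disappears. Using $\Delta_e^r$ on $H_0$ and $\Delta^r_{e'}$ on $H_m$, we bound the left-hand side by $(2\pi)^r(a_0+a_m)$. On the right, each phase is shifted and each amplitude is multiplied by $|e^{i\pi t_k}-1|^{2r}\geq1$. By Kronecker's theorem, the supremum over $X$ is the sum of the amplitudes. Hence
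\[ \sum_{k=1}^ma_k\leq c^{-1}(2\pi)^r(a_0+a_m). \]
This holds along every orbit segment in $\Lambda$. A bounded sequence $(a_k)_{k\in\Z}$ would thus be summable, so it would tend to zero at both ends, and then it would vanish. So $\Lambda$ is tame.

The proposition is proved for $r\geq2$. From now on, $r=1$.

\step{Step 4: a Franks lemma along $N_g$.}

\emph{For $\eps$ small there is $\delta'>0$ with the following property. For $x\in N$ and linear maps $L_k$ of $T_{x_k}M$ with $\|L_k-I\|\leq\delta'$, $k\in\Z$, there are $n$-planes $P_k$, of slope at most $\eps$ over $T_{x_k}N$, such that $P_k=L_kT_kP_{k-1}$.}

\smallskip

By compactness, it suffices to treat $1\leq k\leq m$. Let $y_1,\dots,y_b\in\R^d$ be $1/2$-dense modulo $7\Z^d$, and let $e_1$ be the first basis vector of $\R^n$. Let $\mathcal C$ be the set of translates of the points $(7je_1,y_j)$ by $7b\Z^n\times7\Z^d$. It is $7$-separated, so there is a smooth periodic map $\zeta$ of $\R^{n+d}$ with $D\zeta=I$ on the $2$-neighbourhood of $\mathcal C$. Moreover, every graph over $\R^n$ with small Lipschitz constant enters the $1$-neighbourhood of $\mathcal C$ within a bounded distance of each of its points.

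Identify $T_{x_k}N\times\nu_{x_k}$ isometrically with $\R^n\times\R^d$, and apply Step~2(a) to $\psi_k(X)=s_k(L_k-I)\zeta(X/s_k)$, with $s_1\gg\dots\gg s_m>0$. We claim that there is a ball centred on $\Sigma_0$, with radius depending only on $s_1,\dots,s_k$, on which $\Psi_j\circ\dots\circ\Psi_1$ has derivative $L_jT_j\cdots L_1T_1$ for all $j\leq k$.

Assume this for $k-1$. The set $T_k\Sigma_{k-1}+\theta_k$ is a graph with small Lipschitz constant. So within distance $O(s_k)$ of the image of the centre, it has a point in the $s_k$-neighbourhood of $s_k\mathcal C$. On the ball of radius $s_k$ around this point, $D\psi_k=L_k-I$. The maps $\Psi_j$ are uniformly bi-Lipschitz. Hence, if $s_k$ is small enough in terms of $s_1,\dots,s_{k-1}$, we can pull this ball back into the previous one, which proves the claim.

By Rademacher's theorem, $\Sigma_0$ has a tangent plane $P_0$ at a point of the last ball. Its images $P_k$ are tangent to $\Sigma_k$, so they have slope at most $\eps$.

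\step{Step 5: an invariant complement.}

\emph{If $\Lambda=\omega(x)$ for some $x\in\Lambda\subseteq N$, then $TN$ has a continuous invariant complement over $\Lambda$.}

\smallskip

Let $Q_1\oplus\dots\oplus Q_l$ be the finest dominated splitting of $TM_{|\Lambda}$. Consider a cut $Q^-=Q_1\oplus\dots\oplus Q_j$, $Q^+=Q_{j+1}\oplus\dots\oplus Q_l$. The forward iterates of a plane $P$ accumulate only on planes $P^-\oplus P^+$ with $P^\pm\subseteq Q^\pm$ and $\dim P^-=\dim(P\cap Q^-)$. Applied to $T_xN$ and to all cuts, this shows that $TN=\bigoplus_j(TN\cap Q_j)$ over $\Lambda$, with summands of constant dimension.

Now let the maps $L_k$ of Step~4 preserve each $Q_j$, and equal $I$ for large $|k|$. For $\eps$ small, the same remark, used in the future and in the past, gives $\dim(P_k\cap Q^\pm)=\dim(TN\cap Q^\pm)$. So $P_k=\bigoplus_j(P_k\cap Q_j)$, and $P_k\cap Q_j$ is $O(\eps)$-close to $TN\cap Q_j$.

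It suffices to show that each $Q_j$ either lies in $TN$ or meets it trivially. Suppose that for some $Q=Q_j$ the bundle $E=TN\cap Q$ is neither $0$ nor $Q$. We shall contradict Step~4 with perturbations which act only on $Q$, with size at most $\gamma$, where $\gamma$ is small compared to $\delta'$. We need two observations.

\smallskip

\emph{First observation: there is $m_1$ such that, starting at any point of $\Lambda$ near $x$, perturbations of length $m_1$ can send any line of $Q$ to any line, and likewise for $Q^*$.}

The argument combines ideas from \cite{BV05} and \cite{Sel75}. A \emph{chain} is a sequence of lines in $Q$ along an orbit, each making an angle less than $\gamma$ with the image of the preceding one. Chains are realised by rotations $L_k$.

There is $m_0$ such that, if $u,w$ are unit vectors in the same fibre and $|Tf^{m_0}w|\geq\frac12|Tf^{m_0}u|$, then a chain of length $m_0$ joins $\R u$ to $\R\,Tf^{m_0}w$. Indeed, let $u_k,w_k$ be their iterates. If the lines they span make an angle less than $\gamma$ for some $1\leq k\leq m_0$, jump from one to the other. Otherwise follow the lines $\R(u_k+\kappa(1+\kappa)^kw_k)$. These form a chain if $\kappa>0$ is small in terms of $\gamma$ and $f$, and for large $m_0$ the last one can be replaced by $\R w_{m_0}$.

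Fix a line in $Q_x$, and let $R_k$, $k\geq1$, be the open set of lines reached from it by chains of length $k$. Suppose that $R_k$ is never the whole projective space. Let $W\subset Q_x$ consist of $0$ and of the vectors whose iterates never span a line of $R_k$. By compactness $W\neq0$, and clearly $W\neq Q_x$. If $u$ spans a line of $R_k$ and $w\in Tf^kW$, both of norm one, then $|Tf^{m_0}w|<\frac12|Tf^{m_0}u|$. So the vectors outside $W$ grow exponentially faster than those in $W$, and $W$ is a subspace. By compactness again, if $W'$ is a complement of $W$, all lines of $Tf^kW'$ lie in $R_k$ for large $k$. Thus $Tf^kW\oplus Tf^kW'$ is dominated, and $Q$ has a dominated splitting over $\omega(x)=\Lambda$. This is a contradiction.

So $R_k$ is everything from some time on. Being joined by a chain of given length is an open condition, so this time can be chosen uniformly for all initial lines and all base points near $x$. The same proof applies to $Q^*$, which has no dominated splitting either.

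\smallskip

\emph{Second observation: along a sufficiently long orbit segment, a perturbation makes the ratio $\sigma_2/\sigma_1$ of the two largest singular values of the product on $Q$ as small as we wish.}

Let $m$ be the length. Let $u_0$ be a most expanded unit vector and $u_k$ its normalised iterates. Cut the product at time $k$ as $\Pi''\Pi'$, let $w_k$ be the normalisation of $\Pi''^*u_m$, and put $c_k=\langle u_k,w_k\rangle$. Then $\sigma_1=c_k|\Pi'u_0|\,|\Pi''^*u_m|$. Fix a small $c>0$.

If $c_k\geq c$ for all $k$, take $L_k=I+\gamma\langle w_k,\cdot\rangle u_k$. These maps are the identity on the invariant hyperplanes $w_k^\perp$, and $w_0=u_0$, $w_m=u_m$. So $\sigma_1$ is multiplied by at least $(1+\gamma c)^m$, and $\sigma_2$ is unchanged. If $c_k<c$ for some $k$, perturb only at that time, by $L_k=I+\gamma\langle u_k,\cdot\rangle w_k$. This adds to the product a map of rank one and of norm at least $\gamma\sigma_1/c$, so the new ratio is at most $(\gamma/c-1)^{-1}$. This proves the observation.

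\smallskip

Now take $m$ very large with $x_m$ near $x$. On $[m_1,m]$, perturb so that the product is nearly of rank one. Let $\beta$ be its leading singular covector at time $m_1$, and $\R w$ its leading singular direction at time $m$. On $[0,m_1]$, perturb so that $\beta$ pulls back to a multiple of $\langle e,\cdot\rangle$, where $e\in E_x$ is a unit vector. On $[m,m+m_1]$, perturb so that $\R w$ is sent to a line orthogonal to $E$.

The space $P_0\cap Q$ contains a unit vector $v$ with $\langle e,v\rangle\geq1/2$. The first and last products have bounded distortion. So the image of $v$ at time $m+m_1$ makes an angle $O(\sigma_2/\sigma_1)$ with a line orthogonal to $E$. But it belongs to $P_{m+m_1}\cap Q$, which is close to $E$. This is the desired contradiction.

\step{Step 6: conclusion for $r=1$.}

Consider the points of $N$ which carry non-zero $\xi,\ell$ with $a_k\leq2a_0$ for all $k\in\Z$. They form a compact set, and a compact invariant set is tame exactly when it avoids this set. So if $N$ is not tame, Zorn's lemma gives a minimal non-tame compact invariant set $\Lambda$. Choose $x\in\Lambda$ and non-zero $\xi,\ell$ at $x$ with $(a_k)$ bounded.

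If $\omega(x)=\Lambda$ or $\alpha(x)=\Lambda$, then by Baire's theorem $\Lambda$ is the $\omega$-limit set of one of its points. Steps~5 and~3 then show that $\Lambda$ is tame, which is false. So $\omega(x)$ and $\alpha(x)$ are proper subsets of $\Lambda$, and are tame.

By Lemma~\ref{linear}(i), applied to the closure of the forward orbit of $x$, there is $j$ such that $|\ell_{k+j}|\leq\frac14\|A^j_{x_k}\|^{-1}|\ell_k|$ for all $k\geq0$. Take $\eps$ so small that $|Tf^jv|\leq2\|A^j\|\,|v|$ for all vectors $v$ of slope at most $\eps$. Apply Step~4 with $L_k=I$ for $k\neq0$. For $v\in P_0$,
\[ |\ell(v)|\leq|\ell_{kj}|\,|Tf^{kj}v|\leq2^{-k}|\ell|\,|v|\longrightarrow0, \]
so $P_0\subseteq\ker\ell$. For $\eps$ small, the same argument in the past gives $L_0^{-1}P_0=T_0P_{-1}\subseteq\ker\ell$.

We are still free to choose $L_0$. Let $L_0^{-1}=I+\langle e,\cdot\rangle w$, where $e\in T_xN$ is a unit vector and $w$ is small with $\ell(w)\neq0$. The vector $v\in P_0$ lying over $e$ satisfies $\ell(L_0^{-1}v)=\ell(w)\neq0$. This contradiction ends the proof.
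\end{proof}

\paraga\begin{proof}[Proof of Theorem~\ref{main}]
If $N$ is $C^r$-persistent, it is tame by Proposition~\ref{nec}, hence $r$-normally dominated by Proposition~\ref{suff}. Conversely, if $N$ is $r$-normally dominated, it is tame. By Proposition~\ref{suff}, its exceptional points have non-zero index, so they persist. By Theorem~\ref{thmdom}, $N$ is $C^r$-persistent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $g$ is close to $f$ and $g(N)=N$, then $N\subseteq N_g$. Both are closed manifolds of dimension $n$, so $N=N_g$, and $N$ is locally maximal for $g$. In particular, $N$ is $r$-normally dominated for $f$ by Theorem~\ref{main}.

Compose $f$ with a diffeomorphism, close to the identity, which fixes $N$ pointwise and multiplies $\nu$ by $e^t$. For small $|t|$, the bundle $\nu$ still splits, with the same $\nu^s$ and $\nu^u$, so Proposition~\ref{suff} applies to the new map. If $f$ had an exceptional point, one of the two signs of $t$ would violate the bound on the spectral radii. So there is none, and $N$ is $r$-normally hyperbolic by Theorem~\ref{thmdom}.
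\end{proof}

\end{document}
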